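\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

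\title{Linear series with $\rho<0$ via the checkerboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pflueger proved that the moduli space $\mathcal{G}^r_{g,d}\to\mathcal{M}_g$ of curves with a linear series has a component of the expected relative dimension $\rho$, generically finite over $\mathcal{M}_g$, when $0>\rho\geq -g+3$. We give a short proof that uses no limit linear series and works in every characteristic. Two rectangles on a checkerboard determine one smooth example on a toric surface, and gluing pairs of points on it gives examples in all higher genera. The method also simplifies the proof of Pflueger's asymptotic bound.
\end{abstract}

\maketitle

\section{Introduction}

Which curves of genus $g$ admit a map of degree $d$ to $\PP^r$, and in how many ways? Brill--Noether theory studies this question through the moduli space $\cG^r_{g,d}\to\cM_g$ of smooth curves with a linear series of degree $d$ and rank $r$, and through its image $\cW^r_{g,d}$ in the universal Picard variety. The \emph{relative dimension} of a component of $\cG^r_{g,d}$, meaning its dimension minus $3g-3$, is at least
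$$\rho=\rho(g,r,d)=g-(r+1)(g-d+r).$$
For $\rho\geq0$, the Brill--Noether theorem provides a component attaining this bound. Our main purpose is to give a short proof of the following theorem of Pflueger \cite[Theorem A]{Pfl}, which reaches negative values of $\rho$.

\begin{mainthm}\label{thm:A}
Suppose that $g,r,d\geq 0$ satisfy $r+1\geq2$, $g-d+r\geq2$ and $\rho\geq-g+3$. Then some component of $\cG^r_{g,d}$ has relative dimension $\rho$ and generic fiber dimension $\max\{0,\rho\}$ over $\cM_g$.
\end{mainthm}

The proof occupies Sections \ref{sec:seeds} through \ref{sec:proofA}. In Section \ref{sec:proofB} we apply the same method to the asymptotic companion \cite[Theorem B]{Pfl}.

\begin{mainthm}\label{thm:B}
Assume the characteristic is $0$, and put $\eps_a=4-a/\ceil{a/4}$. There is an absolute constant $K$ such that the conclusion of Theorem \ref{thm:A} holds for all $g,r,d\geq0$ with $d\leq g-1$ and $\rho\geq(-3+\eps_{r+1})g+Kg^{5/6}$.
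\end{mainthm}

The ground field $\FF$ is algebraically closed, and its characteristic is arbitrary until Section \ref{sec:proofB}. Curves are projective and connected.

\subsection{Background}

The proof of Theorem \ref{thm:A} in \cite{Pfl} is in characteristic $0$. It uses limit linear series on twice-marked curves to assemble a rectangle from skew Young diagrams. The pieces come from a combinatorial analysis of elliptic curves with torsion conditions and from Komeda's theorem on Weierstrass points \cite{Kom}, while ranks $1$ and $2$ rest on theorems of Segre and Sernesi. Simpler proofs in smaller ranges were later given by Teixidor i Bigas \cite{Tei}, for $\rho\geq-g+r+1$, and by Bud and Haburcak \cite{BH}, for $\rho\geq-\ceil{g/2}$. Both also use limit linear series. See \cite[\S3.1]{Vogt} for a survey.

Our proof uses none of these results, nor the Brill--Noether theorem. It is closer to the work of Sernesi \cite{Ser}, Pareschi \cite{Par} and Lopez \cite{Lop} on components of the Hilbert scheme with the expected number of moduli. We use Sernesi's criterion for such a component, expressed through the maps $\mu_0,\mu_1$ of Arbarello and Cornalba \cite{AC}, and our gluing of two points is an abstract version of attaching a chord to a projective curve. The idea of computing a Gaussian map such as $\mu_1$ on an ambient surface is taken from Wahl \cite{Wahl}.

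\subsection{Threshold genera}

We borrow the bookkeeping of \cite{Pfl}. A line bundle $L$ on a smooth curve $C$ of genus $g\geq2$ has \emph{type $a\times b$} if $h^0(L)=a\geq1$ and $h^1(L)=b\geq1$. Its complete linear series then has
$$r=a-1,\qquad d=g+a-b-1,\qquad \rho=g-ab.$$

\begin{defn}
Such a bundle is \emph{dimensionally proper} if $\cW^r_{g,d}$ has local dimension $3g-3+\rho$ at $(C,L)$ and the fiber $W^r_d(C)$ has local dimension $\max\{0,\rho\}$ at $L$. The \emph{threshold genus} $\tg(a\times b)$ is the least $g_0\geq2$ such that dimensionally proper bundles of type $a\times b$ exist in every genus $g\geq g_0$.
\end{defn}

Neither local dimension can be smaller than the stated value, because $\cW^r_{g,d}$ is locally cut out by $ab$ equations. The map $\cG^r_{g,d}\to\cW^r_{g,d}$ is an isomorphism where $h^0=r+1$, so any component of $\cG^r_{g,d}$ through a dimensionally proper bundle is of the kind required in the two theorems. It is therefore enough to bound $\tg(a\times b)$. Serre duality gives $\tg(a\times b)=\tg(b\times a)$.

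\subsection{Seeds and the checkerboard}

The proof of Theorem \ref{thm:A} has two steps. First, a single bundle of type $a\times b$ in genus $g_0$ that passes an infinitesimal test, which we call a \emph{seed}, forces $\tg(a\times b)\leq g_0$ (Theorem \ref{thm:grow}). Second, we write down a seed of every type with $a,b\geq2$ (Theorem \ref{thm:checker}). The sections of $L$ and of $\omega_C\otimes L^{-1}$ are monomials, indexed by the black squares in three rows and in two columns of a checkerboard. The test comes down to the fact that a $3\times2$ block contains only three black squares, and that these are not collinear.

The outcome is the bound
\begin{equation}\label{eq:bound}
\tg(a\times b)\leq n(b+2)+\floor{eb/2},\qquad\text{where } a,b\geq2,\quad a+1=3n+e,\quad e\in\{0,1,2\}.
\end{equation}
This is at most $\frac13(a+2)(b+2)$, whereas Theorem \ref{thm:A} needs only $\frac12ab+2$. In characteristic $0$, the bound $\frac13(a+2)b+O(a^2)$ for $a\geq8$ follows from \cite{Lop}; see \cite[\S2.5]{Pfl}.

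\section{Seeds}\label{sec:seeds}

Let $L$ have type $a\times b$ on a smooth curve $C$, and put $V=H^0(L)$ and $W=H^0(\omega_C\otimes L^{-1})=H^1(L)^\vee$. Consider the maps
\begin{align*}
\mu_0&\colon V\otimes W\to H^0(\omega_C), & \textstyle\sum s_i\otimes t_i&\textstyle\mapsto\sum s_it_i,\\
\mu_1&\colon \ker\mu_0\to H^0(\omega_C^2), & \textstyle\sum s_i\otimes t_i&\textstyle\mapsto\sum t_i\,ds_i.
\end{align*}
Here $ds_i$ is computed in a local trivialization of $L$. The choice does not affect $\mu_1$, since $\sum s_it_i=0$.

\begin{defn}
The pair $(C,L)$ is a \emph{seed} if $\mu_0$ is surjective and $\mu_1$ is injective.
\end{defn}

\begin{thm}\label{thm:grow}
If there is a seed of type $a\times b$ and genus $g_0\geq2$, then $\tg(a\times b)\leq g_0$.
\end{thm}

We prove this after recalling two standard facts.

\subsection{Degeneracy loci}

Let $\phi$ be a map of vector bundles on a smooth variety $T$, and let $z$ be a point where its kernel and cokernel have dimensions $a$ and $b$. Let $Z$ be the locus where the kernel has dimension at least $a$. In suitable frames near $z$, the map $\phi$ is the direct sum of an identity matrix and a $b\times a$ matrix $\psi$ vanishing at $z$. So $Z$ is cut out near $z$ by the $ab$ entries of $\psi$. Their differentials form the map
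$$d\psi\colon T_zT\to\operatorname{Hom}(\ker\phi_z,\operatorname{coker}\phi_z)$$
induced by the derivative of $\phi$.

\begin{lemma}\label{lem:move}
Let $T\to Y$ be a morphism, and let $c_1,\dots,c_k$ be functions on $T$ vanishing at $z$. Suppose $Z\cap\{c_1=\dots=c_k=0\}$ has codimension $ab+k$ in $T$ at $z$. Then there is a point $z'\in Z$ at which every $c_i$ is nonzero, $\ker\phi$ has dimension $a$, $Z$ has codimension $ab$, and the local fiber dimension of $Z\to Y$ is no larger than at $z$.
\end{lemma}

\begin{proof}
Let $Z_1$ be a component of $Z$ through $z$. By Krull's theorem it has codimension at most $ab$, and each equation $c_i=0$ raises the codimension by at most one. The hypothesis therefore forces $Z_1$ to have codimension exactly $ab$, with no $c_i$ vanishing identically on it. By upper semicontinuity, a general point $z'\in Z_1$ has the required properties.
\end{proof}

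If $\cL$ is a line bundle on a family $\pi$ of integral curves over $T$, and $D$ is a relative effective Cartier divisor of large degree, then
\begin{equation}\label{eq:phi}
\phi\colon\pi_*\cL(D)\to\pi_*\big(\cL(D)|_D\big)
\end{equation}
is a map of vector bundles whose kernel and cokernel at each point are $H^0$ and $H^1$ of $\cL$ on the fiber. Suppose the fiber at $z$ is $(C,L)$. Then $d\psi$ sends a tangent vector to the map $V\to H^1(L)$ obstructing the extension of sections to the corresponding first-order deformation. We regard this obstruction as a bilinear form in $(V\otimes W)^\vee$.

\begin{lemma}[cf. \cite{AC}]\label{lem:tangent}
On the space $H^1(\cO_C)$ of deformations of $L$ with $C$ fixed, the obstruction is given by the transpose of $\mu_0$. If $\mu_1$ is injective, then the obstructions of all first-order deformations of $(C,L)$ span $(V\otimes W)^\vee$.
\end{lemma}

\begin{proof}
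For $v\in H^1(\cO_C)$ the obstruction is cup product with $v$, which gives the first claim. Now fix $p\in C$, a local coordinate $w$ at $p$, and a trivialization of $L$ near $p$. Reglue both $\cO_C[\epsilon]$ and $L[\epsilon]$ over a punctured neighborhood of $p$ by $f\mapsto f+\epsilon w^{-1}f'$. For this deformation, the obstruction to extending $s\in V$ is the \v{C}ech class of $w^{-1}s'$. Its pairing with $t=t(w)\,dw\in W$ is
$$\operatorname{Res}_p\big(w^{-1}s't\big)=s'(p)t(p).$$
So a tensor annihilated by all obstructions lies in $\ker\mu_0$, and its image under $\mu_1$ vanishes at every $p$. If $\mu_1$ is injective, the tensor is zero.
\end{proof}

\subsection{Raising the genus}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Let $(C,L)$ be the seed. Fix $g=g_0+k$ with $k\geq0$, and put $\rho=g-ab$. We will glue $k$ pairs of points of $C$ and then smooth the nodes, applying Lemma \ref{lem:move} each time.

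\emph{Step 1: choosing the points.} Since $\mu_0$ is surjective, its transpose has image $U\subseteq(V\otimes W)^\vee$ of dimension $g_0$. Since $V\otimes W$ is the space of sections of a line bundle on $C\times C$, the forms $s\otimes t\mapsto s(p)t(q)$, defined up to scale, span $(V\otimes W)^\vee$ as $(p,q)$ ranges over any dense open set. Choosing one pair at a time, we find distinct points $p_1,q_1,\dots,p_k,q_k$ such that
\begin{equation}\label{eq:span}
U\text{ and the $k$ forms }s(p_i)t(q_i)\text{ together span a space of dimension }\min\{g,ab\}.
\end{equation}

Identifying each $p_i$ with $q_i$ gives an irreducible stable curve $X$ of genus $g$. Let $\cX\to Y$ be the universal family over a small \'etale neighborhood of $X$ in $\overline{\cM}_g$. We may assume that its fibers are integral and that it has a section missing the nodes. Let $D$ be a large multiple of that section. By \cite[\S1]{DM}, $Y$ is smooth, and the singular fibers lie over $\tau_1\cdots\tau_k=0$, where the local coordinate $\tau_i$ smooths the $i$th node. Normalizing over $Y_0=\{\tau_1=\dots=\tau_k=0\}$ gives a versal deformation $\cC\to Y_0$ of the pointed curve $(C,p_1,q_1,\dots,p_k,q_k)$.

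\emph{Step 2: gluing.} Let $T$ be a small neighborhood of $[L]$ in the relative Picard scheme of $\cC\to Y_0$, with universal bundle $\cL$. Put $\cN=\cL(q_1+\dots+q_k)$, and fix isomorphisms $\theta_i\colon\cN|_{p_i}\to\cN|_{q_i}$ over $T$. On $T\times\mathbb{A}^k$, with coordinates $c=(c_1,\dots,c_k)$ on the second factor, define
$$\phi\colon\pi_*\cN(D)\to\pi_*\big(\cN(D)|_D\big)\oplus\bigoplus_{i=1}^k\cN|_{q_i},\qquad
s\mapsto\Big(s|_D,\ \big(s(q_i)-c_i\theta_i s(p_i)\big)_i\Big).$$
Along $c=0$ this is the map \eqref{eq:phi} for $\cL$ and the divisor $D+\sum q_i$. So at $z=([L],0)$ it has kernel $V$ and cokernel $W^\vee$. Let $Z$ be the locus where the kernel has dimension at least $a$.

Every first-order deformation of $(C,L)$ occurs in $T$. By Lemma \ref{lem:tangent}, $d\psi$ is therefore surjective already on the tangent space of $T\times\{0\}$, and $Z\cap\{c=0\}$ has codimension $ab+k$ in $T\times\mathbb{A}^k$ at $z$.

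The fiber of $T\times\mathbb{A}^k\to Y_0$ through $z$ has tangent space $H^1(\cO_C)\oplus\FF^k$, of dimension $g$. The first summand maps onto $U$ under $d\psi$. The derivative $\partial\phi/\partial c_i$ sends $s\in V$ to $-\theta_is(p_i)\in L(q_i)|_{q_i}$, a simple polar part at $q_i$. Pairing it with $t\in W$ by the residue gives a nonzero multiple of the form $s(p_i)t(q_i)$. By \eqref{eq:span}, the fiber of $Z\to Y_0$ has tangent space of dimension $g-\min\{g,ab\}=\max\{0,\rho\}$ at $z$.

Lemma \ref{lem:move} now gives a point $z'\in Z\cap(T\times\mathbb{G}_m^k)$ at which $\ker\phi$ has dimension $a$, $Z$ has codimension $ab$, and the local fiber dimension of $Z\to Y_0$ is at most $\max\{0,\rho\}$.

\emph{Step 3: smoothing.} Let $J$ be the relative Picard scheme of $\cX\to Y$ in degree $\deg L+k$. It is smooth of dimension $4g-3$ and carries a universal bundle \cite[Ch.~8]{BLR}. A line bundle on a nodal curve amounts to a line bundle on the normalization, together with an identification of the two fibers over each node. Thus gluing $\cN$ by the isomorphisms $c_i\theta_i$ identifies $T\times\mathbb{G}_m^k$ with an open subset of $\{\tau_1=\dots=\tau_k=0\}\subseteq J$, and $\ker\phi$ with the space of sections of the glued bundle. On this open subset, $Z$ agrees with the locus $\widetilde Z=\{h^0\geq a\}\subseteq J$.

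The bundle at $z'$ has $h^0=a$, and hence $h^1=b$ by Riemann--Roch. The locus $\widetilde Z$ is the degeneracy locus of a map \eqref{eq:phi} on $J$, and by Step 2 its intersection with $\{\tau_1=\dots=\tau_k=0\}$ has codimension $ab+k$ in $J$ at $z'$. Apply Lemma \ref{lem:move} to $J\to Y$ and the functions $\tau_i$. We obtain a bundle of type $a\times b$ on a \emph{smooth} curve of genus $g$, at which $\widetilde Z$ has dimension $4g-3-ab=3g-3+\rho$ and local fiber dimension at most $\max\{0,\rho\}$. This bundle is dimensionally proper.
\end{proof}

\section{Seeds from the checkerboard}\label{sec:checker}

Throughout this section, fix $a,b\geq2$ and write $a+1=3n+e$ with $e\in\{0,1,2\}$.

\begin{thm}\label{thm:checker}
There is a seed of type $a\times b$ and genus $g_0=n(b+2)+\floor{eb/2}$.
\end{thm}

\subsection{Three rows and two columns}

Let $\Lambda=\{(x,y)\in\ZZ^2: x\equiv y \pmod 2\}$ be the lattice of black squares. Let $[u,v]$ be the interval $[1,2n-1]$, $[1,2n]$ or $[0,2n]$, according as $e$ is $0$, $1$ or $2$. Define
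$$A=\Lambda\cap\big([u,v]\times[-1,1]\big),\qquad B=\Lambda\cap\big([0,1]\times[0,b-1]\big).$$
The set $A$ has two points in each odd column and one in each even column, so $|A|=a$. The set $B$ has one point in each row, so $|B|=b$. See Figure \ref{fig:checker}.

Let $P$ and $Q$ be the convex hulls of $A$ and $B$, so that $\Lambda\cap P=A$ and $\Lambda\cap Q=B$. Each is obtained from its rectangle by cutting off the corners that are not in $\Lambda$ along segments of slope $\pm1$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\begin{scope}[shift={(0,2)}]
\foreach \x/\y in {1/-1,1/1,2/0,3/-1,3/1} \fill[gray!45] (\x,\y) rectangle ++(1,1);
\draw (1,-1) grid (4,2);
\end{scope}
\node at (2.5,-2) {$A$};
\node at (5.5,2.5) {$+$};
\begin{scope}[shift={(7,0)}]
\foreach \x/\y in {0/0,1/1,0/2,1/3,0/4} \fill[gray!45] (\x,\y) rectangle ++(1,1);
\draw (0,0) grid (2,5);
\end{scope}
\node at (8,-2) {$B$};
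\node at (10.5,2.5) {$=$};
\begin{scope}[shift={(11,0)}]
\foreach \x/\y/\m in {1/-1/1,1/1/2,1/3/2,1/5/1,2/0/2,2/2/3,2/4/2,3/-1/1,3/1/3,3/3/3,3/5/1,4/0/1,4/2/2,4/4/1}
{\fill[gray!45] (\x,\y) rectangle ++(1,1); \node at (\x+0.5,\y+0.5) {\scriptsize $\m$};}
\draw (1,-1) grid (5,6);
\end{scope}
\node at (14,-2) {$A+B$};
\end{tikzpicture}
\caption{The case $a=b=5$, which gives a $g^4_{13}$ in genus $14$, with $\rho=-g+3$. Each point of $A+B$ is labeled by its number of expressions as a sum.}
\label{fig:checker}
\end{figure}

\begin{lemma}\label{lem:lattice}
The sets $A$ and $B$ have the following properties.
\begin{enumerate}
\item For each $m\in\Lambda$, the points of $A\cap(m-B)$ are affinely independent in $\Lambda\otimes\FF$.
\item $A+B=\Lambda\cap(P+Q)$, and this set has $g_0$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $m-B$ lies in two adjacent columns. So $A\cap(m-B)$ is contained in a triple $\{(x,0),(x',1),(x',-1)\}$ with $x'=x\pm1$. The differences between the last two points and the first form a basis of $\Lambda$.

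(2) The polygon $P+Q$ lies in $[u,v+1]\times[-1,b]$. Let $(x,y)\in\Lambda$ be any point of this rectangle with $u<x\leq v$. Choose $(x',y')\in B$ with $|y-y'|\leq1$. Then $(x-x',y-y')\in A$, so $(x,y)\in A+B$. The part of $P+Q$ on the line $x=u$ is the sum of the leftmost faces of $P$ and $Q$. These are vertical lattice segments or points, so every lattice point of their sum lies in $A+B$. The same holds on the line $x=v+1$. This proves the equality.

A full column $\Lambda\cap(\{x\}\times[-1,b])$ has $\ceil{b/2}+1$ points for odd $x$ and $\floor{b/2}+1$ points for even $x$. The left and right columns of $B$ have $\ceil{b/2}$ and $\floor{b/2}$ points. An end column of $A+B$ has as many points as the corresponding column of $B$, plus one if $A$ ends there in an odd column. Hence the columns $x=1,\dots,2n$ of $A+B$ are always full, and contribute $n(b+2)$ points. If $e\geq1$ there are $\floor{b/2}$ more points with $x=2n+1$, and if $e=2$ there are also $\ceil{b/2}$ points with $x=0$.
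\end{proof}

\subsection{From lattice points to a curve}

Let $S$ be the smooth toric surface with character lattice $\Lambda$ whose fan has the eight rays spanned by the linear forms $\pm x$, $\pm y$, $(\pm x\pm y)/2$. It is the blowup of $\PP^1\times\PP^1$ at the four torus-fixed points. We use the following standard facts \cite[\S\S6--7]{Dan}, \cite[\S\S3.4, 3.5, 4.3]{Ful}.

A polygon or segment with vertices in $\Lambda$, whose edges are horizontal, vertical or of slope $\pm1$, determines a globally generated line bundle on $S$. This bundle has no higher cohomology, and the monomials $\chi^m$ indexed by the lattice points of the polygon form a basis of its sections. Sums of polygons correspond to tensor products. Finally, $\omega_S^{-1}=\cO_S(\partial S)$, where $\partial S$ is the union of the eight boundary curves. This is the bundle of the square $[-1,1]^2$, since each of the eight forms has minimum $-1$ on that square.

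\begin{proof}[Proof of Theorem \ref{thm:checker}]
Let $\cA$ and $\cB$ be the line bundles of $P$ and $Q$. Take a general member
$$C\in|\cA\otimes\cB\otimes\omega_S^{-1}|,\qquad\text{and put } L=\cA|_C.$$
The polygon of this linear system contains a lattice translate of $[-1,1]^2$. So the system embeds the open torus, and $C$ is smooth there by Bertini's theorem. On each boundary curve, the lattice points of the corresponding face span a complete system $|\cO_{\PP^1}(\ell)|$ with $\ell\geq0$, so $C$ meets that curve transversally. Thus $C$ is smooth. It is connected because $h^1(\cO_S(-C))=h^1(\cA\otimes\cB)=0$.

By adjunction, $\omega_C=(\cA\otimes\cB)|_C$. The restriction maps from $\cA$, $\cB$ and $\cA\otimes\cB$ to $C$ have kernels $\omega_S\otimes\cB^{-1}$, $\omega_S\otimes\cA^{-1}$ and $\omega_S$. By Serre duality, all three have $H^0=H^1=0$. Therefore $V$, $W$ and $H^0(\omega_C)$ have bases of monomials indexed by $A$, $B$ and $\Lambda\cap(P+Q)$. So $L$ has type $a\times b$, and Lemma \ref{lem:lattice}(2) shows that $C$ has genus $g_0$ and that $\mu_0$ is surjective.

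Now let $\kappa=\sum\kappa_{\alpha\beta}\,\chi^\alpha\otimes\chi^\beta$ lie in $\ker\mu_1$, where $\alpha\in A$ and $\beta\in B$. Since $\mu_0(\kappa)=0$,
\begin{equation}\label{eq:zero}
\sum_{\alpha+\beta=m}\kappa_{\alpha\beta}=0\qquad\text{for all } m\in\Lambda.
\end{equation}
Thus $\kappa$ multiplies to zero on all of $S$, and the formula for $\mu_1$ defines a global section $\eta=\sum\kappa_{\alpha\beta}\,\chi^\beta d\chi^\alpha$ of $\Omega_S\otimes\cA\otimes\cB$. It maps to $\mu_1(\kappa)=0$ under
$$H^0(S,\Omega_S\otimes\cA\otimes\cB)\to H^0(C,\Omega_S|_C\otimes\omega_C)\to H^0(C,\omega_C^2).$$
The first map has kernel $H^0(\Omega_S(-\partial S))\subseteq H^0(\Omega_S)$, which is zero because $S$ is rational. By the conormal sequence, the second has kernel $H^0(\cO_C(-\partial S))$. This is zero because $C$, being projective, must meet $\partial S$. Hence $\eta=0$.

On the open torus, $\eta=\sum\kappa_{\alpha\beta}\,\chi^{\alpha+\beta}\,d\log\chi^\alpha$, and $\alpha\mapsto d\log\chi^\alpha$ identifies $\Lambda\otimes\cO$ with the cotangent sheaf. So
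\begin{equation}\label{eq:one}
\sum_{\alpha+\beta=m}\kappa_{\alpha\beta}\,\alpha=0\quad\text{in }\Lambda\otimes\FF\qquad\text{for all } m\in\Lambda.
\end{equation}
For each $m$, Equations \eqref{eq:zero} and \eqref{eq:one} give an affine relation among the points of $A\cap(m-B)$. Lemma \ref{lem:lattice}(1) forces $\kappa=0$, so $\mu_1$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Theorems \ref{thm:grow} and \ref{thm:checker} together prove the bound \eqref{eq:bound}. Put $a=r+1$ and $b=g-d+r$, so that the hypotheses of Theorem \ref{thm:A} read $a,b\geq2$ and $2g\geq ab+3$. We must show that $g\geq\tg(a\times b)$, and by symmetry we may assume $a\leq b$. With $a+1=3n+e$ as before,
$$2\tg(a\times b)\leq2n(b+2)+eb=ab+4-(n-1)(b-4).$$
Either $n=1$ or $b\geq a\geq5$, so $(n-1)(b-4)\geq0$ and
\begin{equation}\label{eq:half}
\tg(a\times b)\leq\tfrac12ab+2.
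\end{equation}
The right side is at most $g+\frac12$, and $\tg(a\times b)$ is an integer. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

From now on $\operatorname{char}\FF=0$. Here we keep Pflueger's strategy of stacking rectangles of height at most $4$. The simplification lies in the supply of these rectangles: Theorem \ref{thm:grow} lets two classical families of curves replace the existence theorems of Sernesi and Pareschi.

The bundle of a general effective divisor of degree $g-b\geq0$ is dimensionally proper of type $1\times b$, so $\tg(1\times b)\leq\max\{b,2\}$. Together with \eqref{eq:half}, this gives
\begin{equation}\label{eq:trivial}
\tg(a\times b)\leq ab\qquad\text{whenever } ab\geq2.
\end{equation}

\subsection{Stacking rectangles}

Let $X$ be a stable curve of genus $g$ consisting of two smooth curves meeting at one point. A \emph{refined limit $g^r_d$} on $X$ is a $g^r_d$ on each component, such that the two increasing sequences $(v_j)$, $(v'_j)$ of vanishing orders at the node satisfy $v_j+v'_{r-j}=d$ for $0\leq j\leq r$. We use the following case of a theorem of Eisenbud and Harris \cite[Theorem 3.3]{EH}. Over a small \'etale neighborhood $Y$ of $X$ in $\overline{\cM}_g$ there is a scheme $G$ parameterizing the $g^r_d$'s on smooth fibers and the refined limit $g^r_d$'s on singular fibers, and every component of $G$ has dimension at least $3g-3+\rho$.

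The next lemma and its argument are the rectangular case of the subadditivity theorem in \cite{Pfl}.

\begin{lemma}\label{lem:stack}
For $a\geq2$ and $b_1,b_2\geq1$, we have $\tg(a\times(b_1+b_2))\leq\tg(a\times b_1)+\tg(a\times b_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial}, it suffices to treat genera $g=g_1+g_2$ with $\tg(a\times b_i)\leq g_i\leq ab_i$. Choose dimensionally proper pairs $(C_i,L_i)$ of type $a\times b_i$, genus $g_i$ and degree $d_i$. They have $\rho_i=g_i-ab_i\leq0$. In characteristic $0$, the vanishing orders of $|L_i|$ at a general point $p_i$ are $0,\dots,r$. Glue $p_1$ to $p_2$ and put $d=d_1+d_2-r$, so that $g-d+r=b_1+b_2$ and $\rho=\rho_1+\rho_2$. The two series $|L_i|+(d-d_i)p_i$ form a refined limit $g^r_d$, which is a point $z\in G$.

Vanishing orders are upper semicontinuous and the sums $v_j+v'_{r-j}$ are fixed. So every limit series near $z$ is obtained in the same way from two pointed curves with series near $|L_1|$ and $|L_2|$. Hence $z$ is isolated in its fiber, and the part of $G$ over singular curves has dimension
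$$(3g_1-2+\rho_1)+(3g_2-2+\rho_2)=3g-4+\rho$$
at $z$. This part is cut out by one equation. A component of $G$ through $z$ therefore has dimension exactly $3g-3+\rho$, and its general point is an isolated $g^r_d$ on a smooth curve. An isolated series is complete, so it gives a dimensionally proper bundle of type $a\times(b_1+b_2)$.
\end{proof}

\subsection{Plane curves and space curves}

\begin{lemma}\label{lem:thin}
For $1\leq a\leq4$, we have $\tg(a\times b)\leq b+O(b^{2/3})$.
\end{lemma}

\begin{proof}
The case $a=1$ was noted above, and the case $a=2$ follows from \eqref{eq:half}. Suppose $C\subset\PP^{a-1}$ is embedded by a complete series $|L|$, with normal bundle $N$. The Euler and conormal sequences give $\ker\mu_0=H^0(\Omega_{\PP^{a-1}}|_C\otimes\omega_C)$ and $\ker\mu_1=H^0(N^\vee\otimes\omega_C)=H^1(N)^\vee$.

For $a=3$, a smooth plane curve of degree $s\geq4$ has $\omega_C=\cO_C(s-3)$ and $N=\cO_C(s)$. It is therefore a seed of type $3\times b_s$, with $b_s=\binom{s-2}{2}$.

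For $a=4$ and $s\geq4$, the maximal minors of a general $s\times(s+1)$ matrix of linear forms define a smooth curve $C\subset\PP^3$ of degree $\binom{s+1}{2}$ (cf. \cite{Ell}). Its ideal sheaf and canonical sheaf have the dual resolutions
\begin{gather*}
0\to\cO(-s-1)^{s}\to\cO(-s)^{s+1}\to\cI\to0,\\
0\to\cO(-4)\to\cO(s-4)^{s+1}\to\cO(s-3)^{s}\to\omega_C\to0.
\end{gather*}
The first gives $H^1(\cI(j))=0$ for all $j$, and $H^0(\cI(1))=H^2(\cI(s))=0$. So $C$ is connected and embedded by a complete series. It also gives an exact sequence $H^1(\cI(s+1))^s\to\operatorname{Ext}^2(\cI,\cI)\to H^2(\cI(s))^{s+1}$, whence $\operatorname{Ext}^2(\cI,\cI)=0$. The only nonzero sheaves $\mathcal{E}xt^i(\cI,\cI)$ are $\cO$ for $i=0$ and $N$ for $i=1$, so the local-to-global spectral sequence yields $H^1(N)=\operatorname{Ext}^2(\cI,\cI)=0$. The second resolution stays exact on global sections after any twist. Hence $\bigoplus_jH^0(\omega_C(j))$ is generated in degree $3-s<0$, and $\mu_0$ is surjective. So $C$ is a seed of type $4\times b_s$, with $b_s=h^0(\omega_C(-1))=\frac13(s+2)(s-2)(s-3)$.

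In either case, given a large $b$, take the largest $s$ with $b_s<b$. Then $b-b_s$ and $\deg C$ are both $O(b^{2/3})$, and $C$ has genus $b_s+\deg C-a+1$. Theorem \ref{thm:grow}, Lemma \ref{lem:stack} and \eqref{eq:trivial} give
$$\tg(a\times b)\leq(b_s+\deg C)+a(b-b_s)=b+O(b^{2/3}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $a=r+1$ and $b=g-d+r$, so that $a\leq b$. Split $a$ into $\ceil{a/4}$ parts of size at most $4$. Since $ab^{2/3}\leq(ab)^{5/6}$, symmetry and the two lemmas give
$$\tg(a\times b)\leq\ceil{a/4}b+K_1(ab)^{5/6}$$
for an absolute constant $K_1$. Take $K=16K_1$. The hypothesis on $\rho$ says that $\lambda g\geq ab+Kg^{5/6}$, where $\lambda=a/\ceil{a/4}\leq4$. In particular $g\geq ab/4$, and dividing by $\lambda$ gives
$$g\geq\ceil{a/4}b+\tfrac{K}{4}(ab/4)^{5/6}\geq\ceil{a/4}b+K_1(ab)^{5/6}\geq\tg(a\times b).\qedhere$$
\end{proof}

\end{document}
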